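\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\erfc}{erfc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The defocusing NLS equation outside a driven sphere]{Long time asymptotics for the defocusing nonlinear Schr\"odinger equation outside a sphere with large asymptotically time-periodic boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We consider the defocusing cubic Schr\"odinger equation outside a ball in $\R^3$ with Dirichlet data approaching $\alpha e^{i\omega t}$. For every amplitude $\alpha>0$ and every radiating frequency $\omega<0$, we prove that all $H^1$ solutions, of any size and without symmetry, converge to one outgoing wave, and that their Neumann values approach a single exponential. Up to an error vanishing in $L^2$, each solution is the sum of this wave, cut off by a Fresnel front, and a free wave. The same holds for all nearby obstacles and boundary profiles. The proof rests on the convexity of the phase of the outgoing wave.
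\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35Q55, 35B40, 35P25, 35J61.}

\noindent{\small{\sc Keywords}: Nonlinear Schr\"odinger equation, initial-boundary value problem, time-periodic data, Dirichlet to Neumann map, limiting amplitude principle.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A dispersive medium driven periodically through its boundary is expected to forget its initial state and to settle into an outgoing wave with the frequency of the driver. For linear equations this is the limiting amplitude principle \cite{Mor}. For undamped nonlinear equations it is much harder to establish, since the boundary supplies mass and energy forever, at a rate which depends on the unknown Neumann value.

The most studied example is the nonlinear Schr\"odinger (NLS) equation on the half-line with
\begin{align}\label{1d}
u(0,t)\sim\alpha e^{i\omega t},\qquad u_x(0,t)\sim ce^{i\omega t},\qquad t\to\infty .
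\end{align}
In the focusing case, the possible triples $(\alpha,\omega,c)$ and the corresponding asymptotics were found by Boutet de Monvel, Its, Kotlyarov and Shepelsky \cite{BIK,BKS}. In the defocusing case, Lenells \cite{Len} showed that the triple must lie in one of five families, among them
\begin{align}
c&=i\alpha\sqrt{-2\alpha^2-\omega}, && \omega<-3\alpha^2,\label{fam1}\\
c&=\pm\sqrt{\frac{(\omega+3\alpha^2)^3}{27\alpha^2}}+\frac{i|\omega|^{3/2}}{3\sqrt3\,\alpha}, && -3\alpha^2\le\omega<0.\label{fam2}
\end{align}
General periodic data were studied by Lenells and Fokas \cite{LF}. For each triple in \eqref{fam1}, Fromm \cite{Fromm} used a Riemann--Hilbert problem to construct solutions satisfying \eqref{1d} in a sector next to the boundary, and computed two terms of their asymptotics. Solutions in the whole quarter plane were then obtained in \cite{FLQ}. In these works the behaviour of the Neumann value is assumed, computed perturbatively, or verified for specially constructed solutions. The question behind them is whether the Dirichlet data alone force \emph{every} solution to behave in this way.

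We answer this question for the three-dimensional version of the problem, which is not integrable. Let $\Omega\subset\R^3$ be the exterior of an obstacle and consider
\begin{align}\label{nls}
\begin{cases}
iu_t+\Delta u-2|u|^2u=0, & x\in\Omega,\ t>0,\\
u(x,t)=(g(x)+h(x,t))e^{i\omega t}, & x\in\partial\Omega,\ t\ge0,\\
u(x,0)=u_0(x), & x\in\Omega,
\end{cases}
\end{align}
where $\omega=-k^2$, $k>0$, and $h$ decays in time. The basic case is a ball with $g\equiv\alpha$. We show that for all $\alpha>0$, all $\omega<0$ and all radii, every $H^1$ solution satisfies
\[
u(x,t)=\frac12\erfc\Big(\frac{|x|-2kt}{2\sqrt{it}}\Big)U(x)e^{i\omega t}+\frac{e^{i|x|^2/4t}}{t^{3/2}}u_a\Big(\frac xt\Big)+o_{L^2}(1),
\qquad \partial_\nu u|_{\partial\Omega}\sim ce^{i\omega t}.
\]
Here the outgoing wave $U$ and the constant $c$ do not depend on $u_0$ or $h$. The result persists when the sphere and the profile $g$ are perturbed, and the permitted perturbation does not depend on the size of $u_0$ or $h$. As the radius tends to infinity, $c$ tends to the value \eqref{fam1}, or to the value \eqref{fam2} with the minus sign.

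Earlier results in higher dimensions concern other regimes. Global solutions with inhomogeneous boundary data were constructed by Strauss and Bu \cite{SB}. For zero boundary data, scattering outside an obstacle is due to Planchon and Vega \cite{PlV} and Ivanovici \cite{Iv}. Stationary scattering solutions of nonlinear Helmholtz equations were constructed in \cite{Gut,GHSZ,CEW}; these papers do not treat the evolution. I am not aware of an earlier limiting amplitude principle for an undamped nonlinear Schr\"odinger equation in several dimensions in which both the forcing and the initial data are large.

The proof has three steps. First we show that the phase of $U$ is convex at every amplitude. For the ball this is a nonlinear counterpart of Hartman's monotonicity theorems \cite{Har}. Next we show that convexity of the phase makes the energy of $u$ relative to $U$ decrease. The mechanism is the one behind the stability of rarefaction waves in the relative entropy method of Dafermos and DiPerna \cite{Daf,DiP}; see \cite{Br,LZ} for the related modulated energy and \cite{LM} for the device of dividing by a stationary solution. The relative energy gives convergence near the obstacle, but it does not control the mass of the remainder, which sees large potentials with the critical decay $|x|^{-2}$. In the last step we combine the estimates of Lin and Strauss \cite{LS}, of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, and of Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST} to bound a space-time norm of the remainder by a power of its own logarithm.

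\section{Notation}

We write $r=|x|$, $\theta=x/r$ and $\langle t\rangle=(1+|t|^2)^{1/2}$. The gradient and Laplacian on the unit sphere $S^2$ are $\nabla_S$ and $\Delta_S$, and $\nabla^2$ is the Hessian. The norm in $L^p_x$ is $\|\cdot\|_p$, and $L^qL^p$ stands for $L^q_tL^p_x$.

The set $\Omega$ is always the complement of a smooth compact convex set whose boundary has positive curvature and whose interior contains the origin. The unit normal $\nu$ on $\partial\Omega$ points into $\Omega$.

A \emph{solution} of \eqref{nls} is a function
\[
u\in C([0,\infty);L^2(\Omega))\cap L^\infty_{loc}([0,\infty);H^1(\Omega))
\]
which satisfies the equation in distributions and takes the given initial and boundary values. It is \emph{regular} on $[0,T]$ if it lies in $C([0,T];H^2)\cap C^1([0,T];L^2)$. The Neumann value of a solution is defined by Green's formula.

The Fresnel front is the bounded function
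\[
\chi_0(r,t)=\frac12\erfc\Big(\frac{r-2kt}{2\sqrt{it}}\Big),\qquad r\in\R,\ t>0,\quad \sqrt i=e^{i\pi/4}.
\]
It solves $i\chi_t+2ik\chi_r+\chi_{rr}=0$ with initial value $1_{\{r<0\}}$. The letter $C$ denotes positive constants whose value may vary from line to line.

\section{Main Result}

A function $U(x)e^{i\omega t}$ solves the first two equations in \eqref{nls} with $h=0$ if and only if
\begin{align}\label{helm}
\Delta U+k^2U=2|U|^2U\quad\text{in }\Omega,\qquad U=g\quad\text{on }\partial\Omega .
\end{align}
We first list the properties of $U$ on which the analysis depends.

\begin{assumption}\label{ass}
Problem \eqref{helm} has a solution $U\in C^\infty(\bar\Omega)$ such that:
\begin{enumerate}[(a)]
\item The function $a=re^{-ikr}U$ satisfies
\[
C^{-1}\le|a|\le C,\qquad r^2|a_r|+r|\nabla a|+|\nabla^2a|\le C,
\]
and $a_\infty(\theta)=\lim_{r\to\infty}a(r\theta)$ belongs to $C^1(S^2)$.
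\item The phase $\phi=\arg U$ satisfies $\partial_\nu\phi>0$ on $\partial\Omega$, and
\[
\nabla^2\phi\ge C^{-1}r^{-3}I,\qquad \Delta\phi\ge C^{-1}r^{-1}\qquad\text{in }\Omega .
\]
\end{enumerate}
\end{assumption}

The main result consists of the following two theorems. The first verifies the assumption with no restriction on the amplitude or on the radiating frequency.

\begin{theorem}\label{thmA}
For all $\alpha>0$, $\omega<0$ and $R>0$ there is an $\epsilon>0$ such that Assumption \ref{ass} holds whenever $\Omega=\{r>\gamma(\theta)\}$ and the smooth functions $\gamma$ and $g$, regarded as functions of $\theta$, satisfy
\[
\|\gamma-R\|_{C^{12}(S^2)}+\|g-\alpha\|_{C^{12}(S^2)}\le\epsilon .
\]
If $\gamma\equiv R$ and $g\equiv\alpha$, then $U$ is radial.
\end{theorem}

\begin{theorem}\label{thmB}
Let $\Omega$, $g$ and $\omega$ be as in Theorem \ref{thmA}, or more generally let Assumption \ref{ass} hold. Let $h\in H^1(\partial\Omega\times(0,\infty))$ be smooth on $\partial\Omega\times[0,\infty)$, and let $u_0\in H^1(\Omega)$ have trace $g+h(\cdot,0)$.
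\begin{enumerate}[(a)]
\item $U$ is the only solution of \eqref{helm} in $C^\infty(\bar\Omega)\cap L^4(\Omega)$ which satisfies the radiation condition $\nabla U-ik\theta U\in L^2(\Omega)$.
\item Problem \eqref{nls} has a unique solution $u$, and
\begin{align}\label{neumann}
\int_0^\infty\!\!\int_{\partial\Omega}\big|\partial_\nu u-e^{i\omega t}\partial_\nu U\big|^2\,d\sigma\,dt<\infty .
\end{align}
\item For $3<p<6$ we have $\|u(t)-e^{i\omega t}U\|_{L^p(\Omega)}\to0$ as $t\to\infty$.
\item There is a function $u_a\in L^2(\R^3)$ such that
\begin{align}\label{expansion}
\lim_{t\to\infty}\Big\|u(x,t)-\chi_0(r,t)U(x)e^{i\omega t}-\frac{e^{ir^2/4t}}{t^{3/2}}u_a\Big(\frac xt\Big)\Big\|_{L^2(\Omega)}=0 .
\end{align}
\end{enumerate}
\end{theorem}

For a ball of radius $R$ with $g\equiv\alpha$, the limiting Neumann value is $c_Re^{i\omega t}$ with $c_R=U'(R)$. This constant is related to the half-line problem as follows.

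\begin{proposition}\label{flat}
Fix $\alpha>0$ and $\omega<0$. As $R\to\infty$, $c_R$ converges to the number \eqref{fam1} if $\omega<-3\alpha^2$, and to the number \eqref{fam2} with the minus sign if $-3\alpha^2\le\omega<0$.
\end{proposition}

\begin{remark}[Growth of the mass]
By \eqref{expansion}, $\|u(t)\|_2^2/t\to2k\|a_\infty\|_{L^2(S^2)}^2$. Thus all solutions are unbounded in $L^2$ and gain mass at the same rate. The case $u_0=0$, in which the driver is switched on gradually, is included.
\end{remark}

\begin{remark}[Scope]
The Neumann value converges in the sense of \eqref{neumann}; no pointwise rate is claimed. We do not treat $\omega\ge0$. For a constant profile on a convex obstacle which is far from a ball, Theorem \ref{thmB} is conditional on Assumption \ref{ass}.
\end{remark}

Theorem \ref{thmA} and Proposition \ref{flat} are proved in Section \ref{secwave}. Sections \ref{secenergy} and \ref{secasym} contain the estimates for the evolution, from which Theorem \ref{thmB} is deduced in Section \ref{secproof}.

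\section{Construction of the Outgoing Wave}\label{secwave}

For an integrable function $f(r)$ with values in a Banach space put
\[
\mathcal Tf(r)=-\int_0^\infty e^{2iks}f(r+s)\,ds .
\]
Then $(\mathcal Tf)'+2ik\mathcal Tf=f$, and any other solution of this equation differs from $\mathcal Tf$ by a multiple of $e^{-2ikr}$. Differentiation under the integral sign shows that
\begin{align}\label{symbol}
f^{(j)}=O(r^{-2-j})\ \text{ for } j\le n\quad\Longrightarrow\quad(\mathcal Tf)^{(j)}=O(r^{-1-j})\ \text{ for } j\le n .
\end{align}

\subsection{The spherical wave}
A function $U_0=F(r)/r$ solves the equation in \eqref{helm} if and only if
\begin{align}\label{ode}
F''+k^2F=2r^{-2}|F|^2F .
\end{align}

\begin{lemma}\label{radial}
For all $\alpha,k,R>0$, equation \eqref{ode} has a solution on $[R,\infty)$ with $F(R)=\alpha R$ and the following properties:
\begin{enumerate}[(a)]
\item $a_0=e^{-ikr}F$ has a nonzero limit at infinity, and $a_0^{(j)}=O(r^{-1-j})$ for $j\ge1$.
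\item $|F|'<0$, and $\phi_0=\arg F$ satisfies $\phi_0'\ge C^{-1}$ and $\phi_0''\ge C^{-1}r^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b>0$, the equation
\begin{align}\label{volterra}
F(r)=be^{ikr}+\frac2k\int_r^\infty\sin(k(s-r))\,s^{-2}|F(s)|^2F(s)\,ds
\end{align}
is solvable by contraction for large $r$, and the solution depends continuously on $b$. Extend it to the maximal interval $(r_*(b),\infty)\subset(0,\infty)$ on which it solves \eqref{ode}. The quantity $\im(\bar FF')=kb^2$ is constant, so $F$ has no zeros.

The function $a_0=e^{-ikr}F$ satisfies $a_0''+2ika_0'=2r^{-2}|a_0|^2a_0$ and $a_0'\to0$. Hence $a_0'=\mathcal T(2r^{-2}|a_0|^2a_0)$, and \eqref{symbol} gives $a_0^{(j)}=O(r^{-j})$ by induction. Inserting this into the differentiated equation improves it to $a_0^{(j)}=O(r^{-1-j})$ for $j\ge1$.

Put $y=|F|^2$ and $p=-y'$. From \eqref{ode},
\[
y''=2|F'|^2-2k^2y+4r^{-2}y^2,\qquad(|F'|^2)'=(2r^{-2}y-k^2)y',
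\]
and therefore
\begin{align}\label{peq}
p''+Qp=S,\qquad Q=4k^2-12r^{-2}y,\qquad S=8r^{-3}y^2 .
\end{align}
Since $p''=O(r^{-4})$, this gives $p=2b^4k^{-2}r^{-3}+O(r^{-4})$, so $p>0$ for large $r$. Suppose that $p$ has a largest zero $r_0>r_*$. On $(r_0,\infty)$ we have $Q'>0$ and $S'<0$, so that
\[
\big(\tfrac12p'^2+\tfrac12Qp^2-Sp\big)'=\tfrac12Q'p^2-S'p>0 .
\]
The expression in parentheses tends to zero at infinity and is thus negative at $r_0$. But there it equals $\frac12p'(r_0)^2$. This contradiction shows that $p>0$ on all of $(r_*,\infty)$.

It remains to choose $b$. The set $\mathcal B$ of $b>0$ with $r_*(b)<R$ and $|F(R)|<\alpha R$ is open. It contains all small $b$, for which \eqref{volterra} is a contraction on $(R/2,\infty)$, and it is bounded because $|F|>b$. Let $b=\sup\mathcal B$. By monotonicity and continuous dependence, $|F|\le\alpha R$ on $(\max(r_*,R),\infty)$. A bounded solution can be continued, so $r_*<R$. Since $b\notin\mathcal B$, we have $|F(R)|=\alpha R$. We multiply $F$ by a unimodular constant to make $F(R)$ positive. Part (b) follows from $\phi_0'=kb^2/y$ and $\phi_0''=kb^2p/y^2$.
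\end{proof}

Denote the radial and tangential parts of $\xi\in\R^3$ by $\xi_r$ and $\xi_T$. The lemma gives
\begin{align}\label{hess0}
\nabla^2\phi_0(\xi,\xi)=\phi_0''\xi_r^2+r^{-1}\phi_0'|\xi_T|^2\ge C^{-1}\big(r^{-3}\xi_r^2+r^{-1}|\xi_T|^2\big).
\end{align}
This proves Theorem \ref{thmA} for the ball with $g\equiv\alpha$.

\subsection{Perturbation of the obstacle and the profile}
By the scaling $u\mapsto Ru(Rx,R^2t)$ we may take $R=1$. In this subsection $L^pH^n$ means $L^p((1,\infty),dr;H^n(S^2))$, and $y=|F|^2$ as above. A function $U_0(1+\eta)$ solves the equation in \eqref{helm} if and only if $\mathcal L\eta=\mathcal Q(\eta)$, where
\begin{align*}
\mathcal L\eta&=\eta_{rr}+2\frac{F'}F\eta_r+r^{-2}\Delta_S\eta-4r^{-2}y\re\eta,\\
\mathcal Q(\eta)&=2r^{-2}y\,(\eta^2+2|\eta|^2+|\eta|^2\eta).
\end{align*}
We use the Banach spaces with norms $\|f\|_{\mathcal Y}=\|rf\|_{L^2H^{10}}$ and
\[
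\|\eta\|_{\mathcal X}=\|\eta_r\|_{L^2H^{10}}+\|r^{-1}\eta\|_{L^2H^{10}}+\|\eta\|_{L^\infty H^8}+\|(1-\Delta_S)^5\eta\|_{H^2(\{1<r<2\})}.
\]

\begin{lemma}\label{linear}
There is a bounded real-linear operator $\mathcal S:\mathcal Y\to\mathcal X$ such that $\eta=\mathcal Sf$ satisfies $\mathcal L\eta=f$ and $\eta|_{r=1}=0$.
\end{lemma}

\begin{proof}
By density we may assume that $f$ is a finite sum of real spherical harmonics with coefficients in $C_c^\infty(1,\infty)$. For a harmonic on which $-\Delta_S=\lambda$, the problem is an ordinary differential equation. Call a solution outgoing if $\eta=O(1)$ and $\eta'=O(r^{-1})$. If $\eta$ is outgoing and $\eta(1)=0$, multiplication by $-2r\bar\eta'$ gives
\[
|\eta'(1)|^2+\int_1^\infty\Big[\Big(1-\frac{2ry'}y\Big)|\eta'|^2+\frac{\lambda|\eta|^2}{r^2}-4\Big(\frac yr\Big)'(\re\eta)^2\Big]dr=-2\re\int_1^\infty rf\bar\eta'\,dr .
\]
Since $y'<0$, it follows that $\|\eta'\|_{L^2}\le2\|rf\|_{L^2}$.

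When $f=0$, the function $F\eta$ solves a real-linear perturbation of $\xi''+k^2\xi=0$ with coefficients $O(r^{-2})$. As in \eqref{volterra}, each $\eta_\infty\in\C$ is thus the limit of an outgoing homogeneous solution. The real-linear map $\eta_\infty\mapsto\eta(1)$ is injective by the estimate just proved, hence bijective. Adding a suitable homogeneous solution to the solution which vanishes for large $r$, we obtain an outgoing solution with $\eta(1)=0$.

Summation over the harmonics and Hardy's inequality bound the first two terms of $\|\eta\|_{\mathcal X}$. The last term is bounded by the elliptic boundary estimate, since $\Delta_S$ commutes with $\mathcal L$. Finally, $F'/F-ik=O(r^{-2})$, so $\tilde f=\eta_{rr}+2ik\eta_r$ satisfies
\[
\|\tilde f\|_{L^1H^8}\le\|r\tilde f\|_{L^2H^8}\le C\|f\|_{\mathcal Y}.
\]
The identities $\eta_r=\mathcal T\tilde f$ and $\eta_r+2ik\eta=\eta_r|_{r=1}+\int_1^r\tilde f$ now bound $\|\eta\|_{L^\infty H^8}$.
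\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix a smooth $\zeta(r)$ with $\zeta(1)=1$ and $\zeta=0$ for $r\ge3/2$. For small $\epsilon$ the obstacle is strictly convex, and $\Theta(r\theta)=(r+\zeta(r)(\gamma(\theta)-1))\theta$ is a diffeomorphism of $\{r\ge1\}$ onto $\bar\Omega$. It pulls the Laplacian back to $\Delta+\mathcal P$, where the coefficients of $\mathcal P$ are supported in $r\le3/2$ and are $O(\epsilon)$ in $C^{10}$. Put $\eta_0=\zeta\cdot(g/\alpha-1)$. The formula $U\circ\Theta=U_0(1+\eta)$ defines a solution of \eqref{helm} if
\[
\eta=\eta_0+\mathcal S\Big(\mathcal Q(\eta)-U_0^{-1}\mathcal P\big(U_0(1+\eta)\big)-\mathcal L\eta_0\Big).
\]
The product estimate
\[
\|f_1f_2\|_{H^{10}}\le C\big(\|f_1\|_{H^{10}}\|f_2\|_{H^8}+\|f_1\|_{H^8}\|f_2\|_{H^{10}}\big)
\]
on $S^2$ shows that $\mathcal Q:\mathcal X\to\mathcal Y$ has Lipschitz constant $O(s)$ on the ball of radius $s\le1$. On the unit ball, the remaining terms have size and Lipschitz constant $O(\epsilon)$. By contraction there is a solution with $\|\eta\|_{\mathcal X}\le C\epsilon$. Since $|\eta|\le C\epsilon$, the $W^{2,p}$ and Schauder estimates show that $\eta$ is smooth and is $O(\epsilon)$ in $C^2(\{1\le r\le2\})$. By Lemma \ref{radial} and \eqref{hess0}, the inequalities in Assumption \ref{ass} therefore hold for $r\le2$.

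For $r\ge2$ the function $d=a-a_0=a_0\eta$ satisfies
\begin{align}\label{deq}
d_{rr}+2ikd_r=r^{-2}\big(2|a|^2a-2|a_0|^2a_0-\Delta_Sd\big).
\end{align}
As $d_r\in L^2H^{10}$, it is obtained by applying $\mathcal T$ to the right-hand side. Starting from $\|d\|_{H^8}\le C\epsilon$ and using \eqref{symbol} three times, we get $\|\partial_r^jd\|_{H^{8-2j}}\le C\epsilon r^{-j}$ for $j\le3$. Then \eqref{deq} and its $r$-derivative give
\[
\|d_r\|_{H^4}\le C\epsilon r^{-2},\qquad\|d_{rr}\|_{H^2}\le C\epsilon r^{-3}.
\]
By the Sobolev inequality on $S^2$, this proves Assumption \ref{ass} (a). It also shows that $\vartheta=\phi-\phi_0=\arg(1+d/a_0)$ satisfies
\[
|\nabla_S\vartheta|+|\nabla_S^2\vartheta|+r^2|\vartheta_r|+r^2|\nabla_S\vartheta_r|+r^3|\vartheta_{rr}|\le C\epsilon .
\]
In an orthonormal polar frame, the radial, mixed and tangential blocks of $\nabla^2\vartheta$ are $\vartheta_{rr}$, $\partial_r(r^{-1}\nabla_S\vartheta)$ and $r^{-2}\nabla_S^2\vartheta+r^{-1}\vartheta_rI$. Hence
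\[
|\nabla^2\vartheta(\xi,\xi)|\le C\epsilon\big(r^{-3}\xi_r^2+r^{-1}|\xi_T|^2\big).
\]
For small $\epsilon$ the lower bound in \eqref{hess0} thus holds for $\phi$, which proves Assumption \ref{ass} (b).
\end{proof}

\subsection{The limit of large radius}

\begin{proof}[Proof of Proposition \ref{flat}]
Let $U=F/r$ be the wave of Lemma \ref{radial}. The function $\rho=|U|^2$ decreases from $\alpha^2$ to $0$; in particular $\re c_R\le0$. The equation and Landau's inequality $\|U'\|_\infty^2\le C\|U\|_\infty\|U''\|_\infty$ bound $U'$ uniformly for $R\ge1$. The quantities
\[
j=\im(\bar UU')>0,\qquad \Pi=|U'|^2+k^2\rho-\rho^2
\]
satisfy $j'=-2j/r$ and $\Pi'=-4|U'|^2/r$.

Let $R_1\ge R$ be the first radius at which $\rho\le k^2/3$. On $[R,R_1)$ we have $Q\le0$ in \eqref{peq}, so $p''\ge8r\rho^2\ge C^{-1}R$. Since $p>0$, Taylor's formula at the midpoint gives
\[
C^{-1}R(R_1-R)^3\le\int_R^{R_1}p\,dr\le\alpha^2R^2 .
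\]
Thus $j$ and $\Pi$ change by $O(R^{-2/3})$ on $[R,R_1]$.

Every sequence $R\to\infty$ has a subsequence along which $U(R_1+\cdot)$ converges in $C^1_{loc}[0,\infty)$ to a solution of $\tilde U''+k^2\tilde U=2|\tilde U|^2\tilde U$. The function $\tilde\rho=|\tilde U|^2$ is nonincreasing and starts at $\rho_*=\min(\alpha^2,k^2/3)$. As in \eqref{peq}, $\tilde p=-\tilde\rho'\ge0$ satisfies $\tilde p''+(4k^2-12\tilde\rho)\tilde p=0$. If $\tilde\rho$ were not constant, the coefficient would eventually exceed a positive constant and $\tilde p$ would change sign. So $\tilde U$ is a plane wave with wave number $\sqrt{k^2-2\rho_*}$, and
\[
\alpha\im c_R\to\rho_*\sqrt{k^2-2\rho_*},\qquad|c_R|^2+k^2\alpha^2-\alpha^4\to2k^2\rho_*-3\rho_*^2 .
\]
If $\rho_*=\alpha^2$, this is \eqref{fam1}. If $\rho_*=k^2/3$, it gives $\alpha\im c_R\to k^3/(3\sqrt3)$ and $\alpha^2(\re c_R)^2\to(\alpha^2-k^2/3)^3$, which is \eqref{fam2}.
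\end{proof}

\section{The Relative Energy}\label{secenergy}

From now on the hypotheses of Theorem \ref{thmB} are in force. After rescaling, $\partial\Omega\subset\{r<2\}$. Constants may depend on $\Omega$, $k$, $U$ and on upper bounds for $\|h\|_{H^1}$ and $\|u_0\|_{H^1}$, but not on $T$. Put
\[
v=e^{-i\omega t}u,\qquad L=i\partial_t+\Delta+k^2,\qquad\nabla_Uf=U\nabla(f/U)=\nabla f-f\,\nabla U/U .
\]
Then $Lv=2|v|^2v$, and Assumption \ref{ass} (a) gives
\begin{align}\label{logder}
\nabla U/U=ik\theta+O(r^{-1}).
\end{align}
A double integral $\iint$ is taken over space and over $0<t<T$.

\begin{lemma}\label{energy}
If $u$ is regular on $[0,T]$, then
\begin{gather}
\sup_{0\le t\le T}\big(\|\nabla_Uv\|_2+\|v\|_4\big)+\int_0^T\!\!\int_{\partial\Omega}|\partial_\nu(v-U)|^2\le C,\label{en1}\\
\iint\Big(r^{-3}|\nabla_Uv|^2+r^{-5}|v-U|^2+r^{-1}(|v|^2-|U|^2)^2\Big)\le C.\label{en2}
\end{gather}
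In particular, $v-U$ is bounded in $(L^2\cap L^\infty)(0,T;H^1(\Omega\cap\{r<3\}))$.
\end{lemma}

\begin{proof}
Put $w=v/U$, $\rho=|U|^2$, $n=|w|^2-1$ and $\mathbf b=2\nabla\phi$, and let $\mathcal D=\partial_t+\mathbf b\cdot\nabla$. The equations for $U$ and $v$ give
\[
\Div(\rho\mathbf b)=0,\qquad i\mathcal Dw+\rho^{-1}\Div(\rho\nabla w)=2\rho nw .
\]
Multiplying the second equation by $2\rho\mathcal D\bar w$ and taking real parts, we find
\[
2\Div\re(\rho\nabla w\,\mathcal D\bar w)-\rho\mathcal D|\nabla w|^2-4\rho\nabla^2\phi(\nabla w,\nabla\bar w)=\rho^2\mathcal D(n^2).
\]
The first equation implies $\Div(\rho^2\mathbf b)=-2\rho^2\Delta\phi$. Hence the density
\[
e=\rho|\nabla w|^2+\rho^2n^2=|\nabla_Uv|^2+(|v|^2-|U|^2)^2
\]
satisfies
\begin{align}\label{identity}
e_t+\Div\big(e\mathbf b-2\rho\re(\nabla w\,\mathcal D\bar w)\big)+4\rho\nabla^2\phi(\nabla w,\nabla\bar w)+2\rho^2n^2\Delta\phi=0 .
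\end{align}
Since $U\in L^4$, we have $\int_\Omega e\le C$ at $t=0$.

We integrate \eqref{identity} over $\Omega\times(0,T)$. To justify this, approximate $v$ in $C([0,T];H^2)\cap C^1([0,T];L^2)$ by smooth functions of bounded support with the same boundary values. Their error in the equation tends to zero in $L^\infty L^2$, and their flux through large spheres is $O(r^{-2})$. With $\tau$ denoting components tangential to $\partial\Omega$, the boundary contributes to $\frac d{dt}\int_\Omega e$ the term
\begin{align}\label{bdry}
\int_{\partial\Omega}\rho\Big(-\mathbf b_\nu|w_\nu|^2+\mathbf b_\nu\big(|\nabla_\tau w|^2+\rho n^2\big)-2\re\big(w_\nu(\bar w_t+\mathbf b_\tau\cdot\nabla_\tau\bar w)\big)\Big).
\end{align}
On $\partial\Omega$ we have $\mathbf b_\nu>0$ and $w=1+h/g$. So \eqref{bdry} is at most
\[
-C^{-1}\int_{\partial\Omega}|w_\nu|^2+C\int_{\partial\Omega}\big(|h|^2+|h|^4+|\nabla_\tau h|^2+|h_t|^2\big).
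\]
The last term is integrable in time by the Sobolev inequality. Together with Assumption \ref{ass} (b), this proves \eqref{en1} and bounds the first and third terms in \eqref{en2}. For the second term, apply Hardy's inequality
\[
\int_{r_0}^\infty r^{-5}|f|^2dr\le C|f(r_0)|^2+C\int_{r_0}^\infty r^{-3}|f'|^2dr
\]
to $f=w-1$ on each ray, and note that $\rho\,dx$ is comparable to $dr\,d\theta$.
\end{proof}

\begin{lemma}\label{exist}
Problem \eqref{nls} has a unique solution. It is regular if $u_0\in H^2$. In general it is, for each $T$, the limit in $C([0,T];L^2)$ of regular solutions with the same boundary data whose initial data converge to $u_0$ in $H^1$.
\end{lemma}

\begin{proof}
By Ivanovici's Strichartz estimate outside a strictly convex obstacle \cite[Theorem 1.7]{Iv} and the Christ--Kiselev lemma \cite{CK}, the solution of $if_t+\Delta f=f_1+f_2$ with $f|_{\partial\Omega}=0$ satisfies
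\[
\|f\|_{L^\infty L^2}+\|f\|_{L^4L^3}\le C\big(\|f(0)\|_2+\|f_1\|_{L^1L^2}+\|f_2\|_{L^{4/3}L^{3/2}}\big).
\]
Suppose that $f\in L^4L^3$ and $|f_2|\le W|f|$ with $W\in L^\infty L^3$. On a time interval $I$ the last norm is at most $|I|^{1/2}\|W\|_{L^\infty L^3}\|f\|_{L^4L^3}$. Subdividing $[0,T]$, we get
\begin{align}\label{stab}
\|f\|_{L^\infty L^2}\le C(T,\|W\|_{L^\infty L^3})\big(\|f(0)\|_2+\|f_1\|_{L^1L^2}\big).
\end{align}

Let $\ell$ be a smooth extension of the boundary data with bounded support in $x$, and let $u_0\in H^2$. The usual fixed point argument for $u-\ell$, in which one estimates the time derivative in $L^2$ and uses $H^2\subset L^\infty$ (cf. \cite[\S4.8]{Caz}), gives a regular solution for as long as $\|u\|_{H^2}$ stays bounded. Estimate \eqref{en1} and the identity $\frac d{dt}\|u\|_2^2=2\int_{\partial\Omega}\im(\bar u\partial_\nu u)$ bound $\|u\|_{H^1}$, and hence $\||u|^2\|_3$, on bounded time intervals. Then \eqref{stab} with $f=(u-\ell)_t$ bounds $\|u_t\|_2$, and the equation bounds $\|u\|_{H^2}$. The solution is therefore global. Applying \eqref{stab} to the difference of two solutions gives uniqueness, and gives existence for $u_0\in H^1$ by approximation.
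\end{proof}

\section{Asymptotic Analysis}\label{secasym}

In this section $u$ is a regular solution. We subtract the part of the wave emitted up to time $t$ and estimate what is left.

\subsection{The equation for the remainder}
Choose a Schwartz function $\kappa$ on $\R$ with $\int\kappa=1$ whose Fourier transform is supported in $|\xi|<k/4$. Let $\chi=\kappa*\chi_0$, the convolution being in $r$. Then $\chi$ is bounded and solves the same equation as $\chi_0$, and
\[
\chi_r(r,t)=-(e^{it\partial^2}\kappa)(r-2kt).
\]
Thus $\|\chi_r\|_{L^2(\R)}$ is constant and $|\chi_r|\le C\langle t\rangle^{-1/2}$. By nonstationary phase, $(e^{it\partial^2}\kappa)(s)$ and its derivatives are $O(\langle s\rangle^{-n})$ for every $n$ when $|s|\ge kt$. Hence $\chi$ decays rapidly as $r\to\infty$, and by considering $r\le kt$ and $r\ge kt$ separately we find that on $\Omega$
\begin{align}\label{chi}
|1-\chi|+|\chi_r|\le C\min\big(1,r^2\langle t\rangle^{-2}\big),\qquad|\chi_r|\le Cr\langle t\rangle^{-3/2}.
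\end{align}
In particular,
\begin{align}\label{chi2}
\iint r^{-5}\big(|1-\chi|^2+|\chi_r|^2\big)\le C .
\end{align}

Let $\psi(r)\in[0,1]$ be smooth, with $\psi=0$ for $r\le2$ and $\psi=1$ for $r\ge3$. Define on all of $\R^3$
\[
P=\psi\chi U,\qquad z=\psi\,(v-\chi U),\qquad q=|z|\,(r^{-1}+|z|).
\]
Since $U_r+U/r-ikU=r^{-1}e^{ikr}a_r$, a direct computation gives
\begin{align}\label{zeq}
Lz=N+G+\mathcal R,
\end{align}
where
\begin{align*}
N&=2|z|^2z+4P|z|^2+2\bar Pz^2+4|P|^2z+2P^2\bar z,\\
G&=2(\psi-\psi^3)\big(|v|^2v-|\chi U|^2\chi U\big)+[\Delta,\psi](v-\chi U),\\
\mathcal R&=-2\psi\big(\chi(1-|\chi|^2)|U|^2U+\chi_rr^{-1}e^{ikr}a_r\big).
\end{align*}
All three terms belong to $C([0,T];H^1)$, and $G$ is supported in $2\le r\le3$. Put $E=P_r-ikP$. From \eqref{chi} and Assumption \ref{ass} (a),
\begin{align}\label{pointwise}
\begin{gathered}
|P|+|E|\le Cr^{-1},\qquad|E|\le C\big(r^{-2}+\langle t\rangle^{-3/2}\big),\\
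\big|N-2|z|^2z\big|\le Cr^{-1}q,\qquad\|\mathcal R\|_2\le C\langle t\rangle^{-3/2}.
\end{gathered}
\end{align}
We have $\nabla_Uz=\psi\nabla_Uv-\psi U\nabla\chi+(v-\chi U)\nabla\psi$ and $r^{-1}\in L^4(\{r>2\})$. Therefore Lemma \ref{energy} and \eqref{chi2} give
\begin{align}\label{apriori}
\|\nabla_Uz\|_2+\|z\|_4+\|q\|_2\le C,\qquad\iint\big(r^{-3}|\nabla_Uz|^2+r^{-5}|z|^2+|G|^2\big)\le C .
\end{align}
They also give, in view of $|v-U|^2=|v|^2-|U|^2-2\re(\bar U(v-U))$,
\begin{align}\label{quartic}
\iint r^{-1}|z|^4\le C+C\iint r^{-3}|z|^2 .
\end{align}

We will compare the following quantities, each of which is finite for fixed $T$:
\begin{gather*}
m=1+\sup_{0\le t\le T}\|z\|_{H^1}^2,\qquad B=1+\sup_{\lambda\ge1}\frac1\lambda\iint_{r<\lambda}|\nabla z|^2,\qquad D=1+\iint r^{-1}q^2,\\
X=D+\iint r^{-1}q|\nabla z|,\qquad Z=\iint|z|^4,\qquad K=3+\iint q^2 .
\end{gather*}

\begin{proposition}\label{bound}
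We have $m+K\le C$, uniformly in $T$.
\end{proposition}

This follows from Lemmas \ref{logstep}, \ref{interaction} and \ref{kato} below. They give
\[
K\le CX^{5/2}\le C(\log K)^5,
\]
so $K\le C$, and then $m\le CX\le C$.

\subsection{Mass and momentum}
Put $J=\im(\bar z\nabla z)$. For a real weight $W(x)$ we have the standard identities
\begin{gather}
\partial_t|z|^2+2\Div J=2\im(\bar zLz),\label{mass}\\
\int\nabla W\cdot J_t=\int\Big(2\nabla^2W(\nabla z,\nabla\bar z)-\tfrac12|z|^2\Delta^2W+|z|^4\Delta W\Big)+\mathcal E_W,\label{momentum}
\end{gather}
where $\mathcal E_W=\re\int\overline{(Lz-2|z|^2z)}\,(2\nabla W\cdot\nabla z+z\Delta W)$. Let
\[
\delta(t)=\int r^{-1}q\,(q+|\nabla z|)+\int|G|\,(|z|+|\nabla z|)+\langle t\rangle^{-3/2}m^{1/2}.
\]
By \eqref{apriori}, $\int_0^T\delta\,dt\le C(X+m^{1/2})$. By \eqref{pointwise},
\begin{align}\label{errW}
|\mathcal E_W|\le C\big(\|\nabla W\|_\infty+\|\Delta W\|_\infty\big)\delta+C\int|\Delta W|\,r^{-1}q|z| .
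\end{align}
The source in \eqref{mass} obeys a similar bound, because $P$ oscillates.

\begin{lemma}\label{osc}
For every bounded Lipschitz function $\Psi:\R^3\to\R$,
\[
\Big|\int\Psi\im(\bar zLz)\Big|\le C\|\Psi\|_\infty\delta+C\int|\nabla\Psi|\,r^{-1}q|z| .
\]
\end{lemma}

\begin{proof}
The contributions of $G$ and $\mathcal R$ are at most $C\|\Psi\|_\infty\delta$. Moreover
\[
\im(\bar zN)=2\im\big(P|z|^2\bar z+P^2\bar z^2\big).
\]
Write $P^j=(ijk)^{-1}(\partial_r(P^j)-jP^{j-1}E)$ for $j=1,2$, and integrate by parts in $r$. The resulting integrand is bounded by a constant times
\[
|\nabla\Psi|\,r^{-1}q|z|+|\Psi|\big(r^{-1}q|\nabla z|+(r^{-2}+|E|)q|z|\big).
\]
Now use \eqref{pointwise}, $r^{-1}|z|\le q$, and $\int q|z|\le Cm^{1/2}$.
\end{proof}

\begin{lemma}\label{logstep}
We have $m+B\le CX$ and $X\le C(\log K)^2$.
\end{lemma}

\begin{proof}
By \eqref{logder} and \eqref{apriori}, $\|\nabla z\|_2\le C(1+\|z\|_2)$. Hence \eqref{mass} and Lemma \ref{osc} with $\Psi=1$ give $m\le C(X+m^{1/2})$, so that $m\le CX$ and $\int_0^T\delta\,dt\le CX$.

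Next take $W=(\lambda^2+r^2)^{1/2}$ with $\lambda\ge1$. Then
\[
|\nabla W|\le1,\qquad0<\Delta W\le3/W,\qquad\Delta^2W\le0,\qquad\nabla^2W\ge\lambda^2W^{-3}I .
\]
So $|\mathcal E_W|\le C\delta$, and integration of \eqref{momentum} gives $B\le C(m+X)\le CX$.

A dyadic decomposition shows that for $\lambda\ge3$ and $s>1$,
\begin{align}\label{dyadic}
\iint_{r<\lambda}r^{-1}|\nabla z|^2\le CB\log\lambda,\qquad\iint_{r>\lambda}r^{-s}|\nabla z|^2\le C_sB\lambda^{1-s}.
\end{align}
By \eqref{logder} there is a $\lambda_0\ge3$ such that $|z|\le C(|\nabla z|+|\nabla_Uz|)$ for $r\ge\lambda_0$. Splitting at $r=\lambda\ge\lambda_0$ and using \eqref{apriori}, we find
\[
\iint r^{-3}|z|^2\le C(\lambda^2+B\lambda^{-2}).
\]
The choice $\lambda=\lambda_0B^{1/4}$ and \eqref{quartic} give $D\le CB^{1/2}$. Finally, splitting at $r=K$ and using the Cauchy--Schwarz inequality and \eqref{dyadic},
\[
\iint r^{-1}q|\nabla z|\le C(DB\log K)^{1/2}+CK^{1/2}(B/K)^{1/2}.
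\]
Thus $X\le CB^{3/4}(\log K)^{1/2}\le CX^{3/4}(\log K)^{1/2}$.
\end{proof}

\subsection{The interaction estimate}

\begin{lemma}\label{interaction}
We have $Z\le CX^2$.
\end{lemma}

\begin{proof}
Following \cite{CKSTT}, we use the time-dependent weights given by
\[
\nabla W=\frac x{|x|}*|z|^2,\qquad\Psi(x')=\int\frac{x-x'}{|x-x'|}\cdot J(x)\,dx .
\]
Then $\Delta W=2|x|^{-1}*|z|^2\ge0$, $\Delta^2W=-8\pi|z|^2$, and $\int\nabla W_t\cdot J=\int\Psi\,\partial_t|z|^2$. By \eqref{mass} and \eqref{momentum},
\begin{align*}
\frac d{dt}\int\nabla W\cdot J\ge{}&4\pi\int|z|^4+2\int\big(\nabla^2W(\nabla z,\nabla\bar z)+J\cdot\nabla\Psi\big)\\
&+\mathcal E_W+2\int\Psi\im(\bar zLz).
\end{align*}
Let $M\ge0$ be the Hessian of $|\cdot|$ at $x-x'$. The second integral on the right equals
\[
\int_{\R^3\times\R^3}\Big(|z(x')|^2M(\nabla z(x),\nabla\bar z(x))-M(J(x),J(x'))\Big)\,dx\,dx',
\]
which is nonnegative by symmetry and the Cauchy--Schwarz inequality.

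By Hardy's inequality, $\nabla W$, $\Delta W$, $\Psi$ and $\nabla\Psi$ are bounded by $Cm$. Moreover,
\[
\Delta W+|\nabla\Psi|\le C\Phi,\qquad\Phi=|x|^{-1}*\big(|z|^2+|z||\nabla z|\big).
\]
Hence \eqref{errW} and Lemma \ref{osc} give
\[
Z\le C(m^2+mX)+C\iint\Phi\,r^{-1}q|z| .
\]
Since $q\ge|z|/r$, we have $r^{-1}q|z|\le(r^{-1}q^2)^{2/3}|z|^{2/3}$. The Hardy--Littlewood--Sobolev inequality gives $\|\Phi\|_{12}\le Cm^{1/2}\|z\|_4$, and so
\[
\int\Phi^3|z|^2\le\|\Phi\|_{12}^3\|z\|_2\|z\|_4\le Cm^2\|z\|_4^4 .
\]
By H\"older's inequality, $\iint\Phi\,r^{-1}q|z|\le C(mD)^{2/3}Z^{1/3}$. The lemma follows because $m+D\le CX$.
\end{proof}

\subsection{The inverse square potential}
We recall three linear estimates on $\R^3$. Let $V=r^{-2}V_0(\theta)$ with $0\le V_0\in C^1(S^2)$, define $-\Delta+V$ by its quadratic form on $H^1$, and put $\Gamma_Vf=\int_0^te^{i(t-s)(\Delta-V)}f(s)\,ds$. By \cite[\S2]{BPST}, the operators $r^{-1}(-\Delta+V-\mu)^{-1}r^{-1}$ are bounded on $L^2$ uniformly for $\mu\notin[0,\infty)$. By Kato's smoothing theory \cite[\S3]{BPST} and Plancherel's theorem in $t$, this implies
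\begin{align}\label{L1}
\|r^{-1}e^{it(\Delta-V)}f_0\|_{L^2L^2}\le C\|f_0\|_2,\qquad\|r^{-1}\Gamma_Vf\|_{L^2L^2}\le C\|rf\|_{L^2L^2}.
\end{align}
The case $V=0$ is included. We also use the dual Strichartz estimate \cite{Caz} and the inhomogeneous local smoothing estimate \cite{KPV,PeV}:
\begin{gather}
\Big\|\int e^{-is\Delta}f(s)\,ds\Big\|_2\le C\|f\|_{L^{8/5}L^{4/3}},\label{L2}\\
\|\langle r\rangle^{-3/4}\nabla\Gamma_0f\|_{L^2L^2}\le C\|\langle r\rangle^{3/4}f\|_{L^2L^2}.\label{L3}
\end{gather}
The term $k^2$ in $L$ only produces a factor $e^{ik^2t}$ and does not affect these bounds.

\begin{lemma}\label{kato}
We have $K\le CX^{5/2}$.
\end{lemma}

\begin{proof}
The two linear terms in $N$ are treated differently: one is a repulsive potential and the other is nearly a divergence. Put
\[
V=4r^{-2}|a_\infty(\theta)|^2,\qquad H=(ik)^{-1}P^2\bar z\,\theta .
\]
For $r\ge2$, estimate \eqref{chi} gives $4|P|^2-V=O(r^{-3}+\langle t\rangle^{-2})$, and
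\[
\Div H=2P^2\bar z+(ik)^{-1}\big(2PE\bar z+P^2\bar z_r+2r^{-1}P^2\bar z\big).
\]
Hence \eqref{zeq} can be written as
\[
Lz-Vz=f_1+f_2+2|z|^2z+\Div H,
\]
where
\[
|f_1|\le C\big(|G|+r^{-1}|z|^2+r^{-2}|\nabla z|+r^{-3}|z|\big),\qquad|f_2|\le C\big(|\mathcal R|+\langle t\rangle^{-3/2}|z|\big).
\]
From \eqref{pointwise}, \eqref{apriori} and \eqref{dyadic} we obtain
\begin{gather*}
\|rf_1\|_{L^2L^2}^2\le C(Z+B+D),\qquad\|f_2\|_{L^1L^2}^2\le Cm,\qquad\||z|^2z\|_{L^{8/5}L^{4/3}}^2\le CZ^{5/4},\\
\iint\langle r\rangle^{3/2}\big(|H|^2+|\Div H|^2\big)\le C\iint r^{-5/2}\big(|z|^2+|\nabla z|^2\big)\le C\big((DK)^{1/2}+B\big).
\end{gather*}

Let $z^0\in C([0,T];H^1)$ solve $Lz^0=Lz-Vz$ with $z^0(0)=z(0)$. We estimate $\|r^{-1}z^0\|_{L^2L^2}$ term by term in Duhamel's formula. The initial value, $f_1$ and $f_2$ are covered by \eqref{L1} with $V=0$. The cubic term is covered by \eqref{L1}, \eqref{L2} and the Christ--Kiselev lemma. Estimate \eqref{L3}, applied to $H$ and to $\Div H$, controls both $\Gamma_0\Div H$ and its gradient with the weight $\langle r\rangle^{-3/4}$. By Hardy's inequality it therefore controls $r^{-1}\Gamma_0\Div H$. With Lemmas \ref{logstep} and \ref{interaction} we get
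\[
\|r^{-1}z^0\|_{L^2L^2}^2\le C\big(X^{5/2}+(XK)^{1/2}\big).
\]
The difference $z-z^0$ vanishes at $t=0$ and solves $(L-V)(z-z^0)=Vz^0$. By \eqref{L1} it obeys the same bound. Thus
\[
K\le3+2Z+2\|r^{-1}z\|_{L^2L^2}^2\le C\big(X^{5/2}+(XK)^{1/2}\big),
\]
and the last term can be absorbed.
\end{proof}

\section{Proof of the Main Result}\label{secproof}

Theorem \ref{thmA} was proved in Section \ref{secwave}. We now prove Theorem \ref{thmB}.

\subsection{Uniqueness of the outgoing wave}
By Assumption \ref{ass} (a) and \eqref{logder}, $U$ lies in $L^4$ and satisfies the radiation condition. Let $\tilde U$ be another such solution. Since $r^{-1}\tilde U\in L^2$, the density $e$ formed with $w=\tilde U/U$ is integrable, and the flux in \eqref{identity} is bounded by $Ce$. Integrate \eqref{identity} against cutoffs tending to $1$. As $w=1$ on $\partial\Omega$, the boundary term \eqref{bdry} is nonpositive. Assumption \ref{ass} (b) then gives $\nabla w=0$, so $\tilde U=U$. This proves (a).

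\subsection{The Neumann value}
Existence and uniqueness are Lemma \ref{exist}. The constants in Sections \ref{secenergy} and \ref{secasym} depend on $u_0$ only through $\|u_0\|_{H^1}$. By approximation and weak lower semicontinuity, Lemma \ref{energy}, the bounds \eqref{apriori} and Proposition \ref{bound} hold for every solution, with $T=\infty$. In particular \eqref{en1} gives \eqref{neumann}. This proves (b).

\subsection{Asymptotics of $u$}
By \eqref{pointwise}, \eqref{apriori} and Proposition \ref{bound}, we have on $(0,\infty)$
\[
r\,(N-2|z|^2z+G)\in L^2L^2,\qquad|z|^2z\in L^{8/5}L^{4/3},\qquad\mathcal R\in L^1L^2 .
\]
Duhamel's formula, \eqref{L2} and the dual of the first estimate in \eqref{L1} show that $e^{-it(\Delta+k^2)}z(t)$ converges in $L^2$ to some $u_+$. Since $z$ is bounded in $H^1$, we have $u_+\in H^1$. Interpolation and the decay of free waves give $\|z(t)\|_p\to0$ for $2<p<6$.

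Near the obstacle, $v(t)-U$ is bounded in $H^1$. For $\varphi\in C_c^\infty(\Omega\cap\{r<3\})$, the function $t\mapsto\int(v-U)\varphi$ is Lipschitz by the equation and square integrable by \eqref{en2}, so it tends to zero. By Rellich's theorem and \eqref{chi}, $(1-\psi)(v-\chi U)\to0$ in $L^p(\Omega)$ for $2\le p<6$. Since $(1-\chi)U\to0$ in $L^p$ for $p>3$, this proves (c). It also shows that
\begin{align}\label{scatter}
\|u(t)-e^{i\omega t}\chi U-e^{it\Delta}u_+\|_{L^2(\Omega)}\to0 .
\end{align}

It remains to replace $\chi$ by $\chi_0$. Every free $L^2$ wave on $\R^n$ equals $t^{-n/2}e^{i|x|^2/4t}f(x/t)+o_{L^2}(1)$ for some $f\in L^2(\R^n)$. This applies to $e^{it\Delta}u_+$, with a profile $f_3\in L^2(\R^3)$. It also applies to $e^{i(kr-k^2t)}(\chi-\chi_0)$, which is a free $L^2$ wave on the line, with a profile $f_1\in L^2(\R)$. Since $a=a_\infty+O(r^{-1})$,
\[
e^{i\omega t}(\chi-\chi_0)U=t^{-1/2}e^{ir^2/4t}\,r^{-1}a_\infty(\theta)f_1(r/t)+o_{L^2(\Omega)}(1).
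\]
Hence \eqref{scatter} gives \eqref{expansion} with
\[
u_a(\xi)=f_3(\xi)+|\xi|^{-1}a_\infty(\xi/|\xi|)f_1(|\xi|).
\]
This proves (d) and completes the proof of Theorem \ref{thmB}.

\end{document}
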